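# The distribution of correlations in a single mean field spin glass sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billoire, Kondor, Lukic and Marinari found numerically that the spin-spin correlations of one low temperature Sherrington-Kirkpatrick sample are spread almost uniformly over $[-1,1]$. We determine their distribution in the thermodynamic limit, for Gaussian couplings and every $T<1$. It is a random law with an even, smooth density that is positive on $(-1,1)$, and it is never uniform. The fraction of pairs whose correlation lies within $e^{-L}$ of $\pm1$ decays as $\exp(-AL^3)$. The coefficient $A$ is random, and its law is independent of $T$ up to an explicit factor. The disorder average of the same fraction decays only as a Gaussian in $L$. As $T\to0$ the averaged density is asymptotic to $|e_0|T/(1-c^2)$, where $e_0$ is the ground state energy. We also obtain the law near the critical point and inside one valley.

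## 1. Introduction

A spin glass looks simple once the couplings have been averaged over. In zero field, gauge symmetry [1] makes the mean correlation of two distinct spins vanish, and its mean square is a moment of the overlap, described by the Parisi solution [2]. One sample holds more information. Its $N(N-1)/2$ correlations have a histogram, which tells how many pairs of spins are tied together and how tightly. In a model without distances, such as the Sherrington-Kirkpatrick (SK) model [3], this histogram replaces the usual correlation function.

Billoire, Kondor, Lukic and Marinari [4] measured it on systems of up to 2048 spins. Their central finding was that at low temperature it is essentially uniform. They also observed a very accurate symmetry about zero and conjectured a lack of self-averaging. Inside one valley they found correlations closer to $\pm1$, with small connected parts.

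At high temperature the laws of the spin covariances have been studied rigorously [5]. At low temperature, Mézard and Virasoro [6] described the magnetizations along the tree of states. Panchenko [7] and Auffinger and Jagannath [8] made this description rigorous for perturbed or generic models, which do not include SK itself. Recently Lopatto [9] proved full replica symmetry breaking for all $T<1$, and Aronow and Lopatto [10] identified the limiting overlaps of the unperturbed model.

With these results, known methods identify the limit $\Pi$ of the histogram, and this is our first step. They do not say what $\Pi$ looks like. The following answers are, to our knowledge, new.

- Almost surely $\Pi$ has a $C^\infty$ density, positive on $(-1,1)$ and vanishing to all orders at $\pm1$. So the distribution is broad, as found in [4], but it is not uniform at any temperature.
- Our main result is a limit law for the fraction of nearly rigid pairs:
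$$
-L^{-3}\log\Pi\big(1-|c|\le e^{-L}\big)\ \Longrightarrow\ \frac{\rho_0}{4\beta^2}\,\Lambda\qquad(L\to\infty).
$$
Here $\rho_0$ is the density of the Parisi measure at zero, and $\Lambda$ is a nonconstant random variable whose law does not depend on $T$. For the disorder average of $\Pi$ the exponent is 2 instead of 3.
- Uniformity holds in a different form. If each pair is weighted by its thermal variance $1-c^2$, the averaged distribution becomes exactly uniform as $T\to0$.

The exponent 3 comes from the continuous branching of the tree of states. Two spins are rigidly tied only if both feel a field of order $L$ in all states of weight above $e^{-L/2}$. These states begin to separate at overlap of order $1/L$. Building up such a field so early has a Gaussian cost of order $L^2/(1/L)$.

Section 2 defines the model and collects our tools. Sections 3.1 to 3.3 treat the full phase space, section 3.4 a single valley, and section 3.5 the connected correlations. Section 4 concludes.

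## 2. Model, methods and questions

We take $\beta=1/T>1$ and
$$
H_N(\sigma)=-\frac1{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i=\pm1 .
$$
The $J_{ij}$ are independent standard Gaussians. The simulations of [4] used $J_{ij}=\pm1$, a case covered here only by Proposition 1. Brackets denote the Gibbs average, and $R_{\ell\ell'}$ is the overlap of replicas $\ell$ and $\ell'$. We ask for the large $N$ behavior of
$$
\pi_N=\binom N2^{-1}\sum_{i<j}\delta_{\langle\sigma_i\sigma_j\rangle}.
$$

### The Parisi solution

By [9, Theorem 1.1], the Parisi measure $\mu$ has support $[0,q_*]$ with $0<q_*<1$. It consists of a smooth density on $[0,q_*)$ and an atom of mass $1-x_*\in(0,1)$ at $q_*$. Put $x(t)=\mu([0,t])$, and define $\Phi$ and $X$ by
$$
\Phi_t=-\tfrac{\beta^2}2\big(\Phi_{yy}+x(t)\Phi_y^2\big),\qquad \Phi(1,y)=\log\cosh y,
$$
$$
dX_t=\beta^2x(t)\Phi_y(t,X_t)\,dt+\beta\,dW_t,\qquad X_0=0. \tag{1}
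$$
We use the following facts from [9, 11]. The function $\Phi$ is even in $y$, and its $y$-derivatives are bounded and continuous. Moreover $|\Phi_y|\le1$, $0<\Phi_{yy}\le1$ and $\Phi_y(q_*,y)=\tanh y$. In particular
$$
|X_t-\beta W_t|\le\beta^2t. \tag{2}
$$
The process $M_t=\Phi_y(t,X_t)$ is a martingale. With derivatives evaluated at $(t,X_t)$,
$$
\mathbb EM_t^2=t,\qquad \mathbb E\Phi_{yy}^2=T^2,\qquad x(t)=\frac{\mathbb E\Phi_{yyy}^2}{2\,\mathbb E\Phi_{yy}^3}. \tag{3}
$$
The first two identities hold on $[0,q_*]$ and the third on $[0,q_*)$.

The convex functions $F_N(\beta)=N^{-1}\mathbb E\log Z_N$ converge to a differentiable limit $F$ [12], with
$$
F'(\beta)=|e(T)|=\tfrac\beta2\Big(1-\int q^2d\mu\Big). \tag{4}
$$
Here $e(T)$ is the energy per spin. By convexity it tends to the ground state energy $e_0$ as $T\to0$.

**Lemma 1.**

(a) For $t>0$, the density of $X_t$ is at most $T/\sqrt{2\pi t}$, and it is bounded below on compact sets.

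(b) Let $\chi(t)=\int_t^1x(s)\,ds$. Then $\chi(0)=T$ and $1-q_*\le T$. For $\frac12\le t\le q_*$ we have $\chi(t)\le3T(1-t)^{1/3}$.

(c) $\rho_0:=\lim_{t\to0}x(t)/t=\frac12\beta^5\Phi_{yyyy}(0,0)^2$, and $\rho_0>0$.

Part (c) is known (see [13, section 5.2]). We include a short proof.

*Proof.* (a) Write $W_s=\tilde W_s+s\xi/t$, with $\xi=W_t$ independent of the bridge $\tilde W$. The drift in (1) has $y$-derivative in $[0,\beta^2]$. Differentiating (1) in $\xi$ therefore gives $\beta\le\partial_\xi X_t\le\beta e^{\beta^2}$. Both claims follow by conditioning on $\tilde W$ and using (2).

(b) By Itô's formula, $\Phi_{yy}(t,X_t)$ has drift $-\beta^2x\Phi_{yy}^2$, whose mean is $-x(t)$. At time $q_*$ the mean of $\Phi_{yy}$ is $1-q_*$. Hence $\mathbb E\Phi_{yy}=\chi(t)$ on $[0,q_*]$. With (3), this gives $\chi(0)=\Phi_{yy}(0,0)=T$ and $1-q_*\le T$.

For $0<\eta<1$, Markov's inequality gives $\mathbb P(|M_t|\le1-\eta)\le(1-t)/\eta$. By Cauchy-Schwarz this event contributes at most $T\sqrt{(1-t)/\eta}$ to $\mathbb E\Phi_{yy}$. By (a), its complement contributes at most
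$$
T\int\Phi_{yy}\,\mathbf 1\{|\Phi_y|>1-\eta\}\,dy\le2\eta T .
$$
Take $\eta=(1-t)^{1/3}$.

(c) The formula follows from (3), since $\Phi_{yyy}(t,0)=0$ and $\mathbb EX_t^2\sim\beta^2t$. Put $v=-\Phi_{yyy}$ and start (1) at $y>0$. By Itô's formula, $v(t,X_t)\exp(3\beta^2\int_0^tx\Phi_{yy}\,ds)$ is a bounded martingale. Stop it at the first zero $\tau$ of $X$. Since $v(q_*,\cdot)>0$ on $(0,\infty)$, we get
$$
v(0,y)\ge\mathbb E\big[v(q_*,X_{q_*});\ \tau>q_*\big].
$$
For small $y$, the path $y+\beta W$ stays positive up to time $q_*$ and ends in $[1,2]$ with probability at least a constant times $y$. The drift lies in $[0,\beta^2]$ while $X>0$, so on this event $\tau>q_*$ and $X_{q_*}\in[1,2+\beta^2]$. Thus $\liminf_{y\downarrow0}v(0,y)/y>0$. ∎

### The tree of states

Let $-\log U_{\ell\ell'}$ be the time at which $\ell$ and $\ell'$ merge in the Bolthausen-Sznitman coalescent [14], and set $U_{\ell\ell}=1$. The Ruelle cascade associated with $\mu$ has overlaps $Q_{\ell\ell'}=\min\{q:x(q)\ge U_{\ell\ell'}\}$. The theorem of Aronow and Lopatto [10, Theorem 1.2] states that, under $\mathbb E\langle\cdot\rangle$,
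$$
(R_{\ell\ell'})_{\ell<\ell'}\Longrightarrow(\varepsilon_\ell\varepsilon_{\ell'}Q_{\ell\ell'})_{\ell<\ell'}, \tag{5}
$$
where the $\varepsilon_\ell$ are independent fair signs.

The classes of the relation $Q_{\ell\ell'}=q_*$ are the pure states $\alpha=1,2,\dots$. They have weights $w_1>w_2>\cdots$ summing to one, and overlaps $q_{\alpha\gamma}>0$ with $q_{\alpha\alpha}=q_*$. We write $\mathcal T$ for these data.

For $0<t<q_*$, the classes of the relation $q_{\alpha\gamma}>t$ are the *$t$-clusters*. Let $p_1>p_2>\cdots$ be their weights and $k_{ij}$ their mutual overlaps, with $k_{jj}=t$. Put $a=x(t)$. We need three standard properties [14, 15].

**(C1)** One may write $p_j=\Gamma_j^{-1/a}/\sum_i\Gamma_i^{-1/a}$ and $x(k_{ij})=aU_{ij}$. Here $\Gamma_1<\Gamma_2<\cdots$ is a rate one Poisson process, and $U$ is an independent copy of the array above.

**(C2)** Given $(p,k)$, the $t$-clusters split independently into $t'$-clusters, $t'>t$, in Poisson-Dirichlet proportions $\mathrm{PD}(a',-a)$, where $a'=x(t')$. They split into pure states in the same way, with $a'=x_*$. Two of the proportions are $V_1$ and $(1-V_1)V_2$, with independent $V_n\sim\mathrm{Beta}(1-a',na'-a)$.

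**(C3)** Given the overlaps of $n$ replicas, the next replica joins a $t$-cluster containing $b\ge1$ of them with probability $(b-a)/n$. It starts a new cluster with probability at most $a$.

Given $\mathcal T$, let $W^\alpha$ be Brownian motions with $\mathrm{Cov}(W^\alpha_s,W^\gamma_u)=\min(s,u,q_{\alpha\gamma})$. Let $X^\alpha$ solve (1) driven by $W^\alpha$, and put $m^\alpha=\tanh X^\alpha_{q_*}$. The martingale property and (3) give
$$
\mathbb E[m^\alpha m^\gamma\mid\mathcal T]=q_{\alpha\gamma}. \tag{6}
$$
Each site $i$ receives a conditionally independent copy $(m_i^\alpha)_\alpha$. When only two sites are involved, we mark the second by a prime. Define
$$
C=\sum_\alpha w_\alpha m^\alpha m'^\alpha,\qquad \Pi=\mathrm{Law}(C\mid\mathcal T).
$$

**Lemma 2.** Draw states $\alpha_\ell$ independently from $w$. Given these and the magnetizations, draw independent spins $s_i^\ell$ with means $m_i^{\alpha_\ell}$. For any finite sets of sites and replicas, $(R_{\ell\ell'},\sigma_i^\ell)$ converges jointly in law to $(\varepsilon_\ell\varepsilon_{\ell'}q_{\alpha_\ell\alpha_{\ell'}},\ \varepsilon_\ell s_i^\ell)$.

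*Proof.* We follow the cavity argument of [7, 8], with (5) in place of genericity. Write $\sigma=(s,\zeta)$, where $s$ consists of the first $d$ spins, and put $\beta'=\beta\sqrt{1-d/N}$. Up to interactions within $s$, which are $O(N^{-1/2})$,
$$
-\beta H_N=-\beta'H_{N-d}(\zeta)+\sum_{i\le d}s_iz_i(\zeta).
$$
The $z_i$ are independent Gaussian fields whose covariance is $\beta'^2$ times the overlap.

The Gibbs measures of $H_{N-d}$ at $\beta$ and at $\beta'$ have mean symmetrized relative entropy
$$
(N-d)(\beta-\beta')\big(F'_{N-d}(\beta)-F'_{N-d}(\beta')\big).
$$
This tends to zero, because $N(\beta-\beta')$ is bounded and $F$ is differentiable. By Pinsker's inequality, (5) also holds for the Gibbs average $\langle\cdot\rangle'$ at $\beta'$.

For a continuous function $f$ of the overlaps and the first $d$ spins of $n$ replicas,
$$
\mathbb E\langle f\rangle=\mathbb E\,\frac{\big\langle\sum_{s}f\,\exp\sum_{i,\ell}s_i^\ell z_i(\zeta^\ell)\big\rangle'}{\big(\langle\prod_i2\cosh z_i(\zeta)\rangle'\big)^n}+o(1). \tag{7}
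$$
Replace the average in the denominator by an empirical mean over $r$ further replicas. Both are at least one, so the error is $O(r^{-1/2})$, uniformly in $N$. After integration over $z$, what remains is the expectation of a continuous function of finitely many overlaps. So (7) converges to the same expression on the signed cascade, and that expression is continuous in $\mu$.

It remains to evaluate it. Since $\cosh$ is even, the signs factor out. The part of the field with variance $\beta^2(1-q_*)$ contributes the same constant to the numerator and the denominator.

Suppose first that $\mu$ has finite support. By the Bolthausen-Sznitman invariance [7; 8, section 3], reweighting the states by $\prod_i\cosh z_i^\alpha$ leaves the law of the cascade unchanged. The relabelled fields are independent of the weights. They are independent from site to site, and each has the law of $(X^\alpha_{q_*})_\alpha$. This proves the claimed formula for finitely supported measures. Both sides are continuous in $\mu$, the diffusion side by [8, section 3], so it holds in general. ∎

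## 3. Results

### 3.1 Correlations over the full phase space

**Theorem 1.** For every $T<1$, the random measure $\pi_N$ converges in law to $\Pi$. Almost surely, $\Pi$ has an even density that is $C^\infty$ on $\mathbb R$ and strictly positive on $(-1,1)$. In particular, the density vanishes to all orders at $\pm1$.

*Proof. Convergence.* By symmetry among the sites and Lemma 2,
$$
\mathbb E\prod_{b=1}^r\int c^{n_b}d\pi_N=\mathbb E\prod_{b=1}^r\langle\sigma_{2b-1}\sigma_{2b}\rangle^{n_b}+O(1/N)\longrightarrow\mathbb E\prod_{b=1}^r\int c^{n_b}d\Pi .
$$
These joint moments determine the law of a random probability measure on $[-1,1]$. The measure $\Pi$ is even because $W\to-W$ at one site sends $C$ to $-C$.

*Smoothness.* Fix $t\in(0,q_*)$ and $a=x(t)$. For the $t$-cluster $j$ put
$$
S_j=\sum_{\alpha\in j}w_\alpha m^\alpha m'^\alpha,\qquad r_j=\sum_{\alpha\in j}(w_\alpha/p_j)^2 .
$$
By (C2) the $r_j$ are positive, i.i.d., and independent of $p$. Choose $r>0$ with $\mathbb P(r_1\ge r)>0$, and let
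$$
J_\theta=\{j:\ 1/(2\theta)<p_j\le1/\theta,\ r_j\ge r\}.
$$
By (C1) and the law of large numbers, almost surely $|J_\theta|\ge Z\theta^a$ for large $\theta$, with a random $Z>0$. Fix such a $\mathcal T$. Below, $b$ denotes positive constants.

Condition on the paths of both sites up to time $t$. The $S_j$ are then independent. Within a cluster, two products $m^\alpha m'^\alpha$ and $m^\gamma m'^\gamma$ have nonnegative covariance, since they are i.i.d. given the paths up to their branching time.

Given $X_t=y$, the increment $X_{q_*}-y$ is within $\beta^2$ of a nondegenerate Gaussian. It therefore exceeds $1$ with probability at least $b$, and is below $-1$ with probability at least $b$. Since $\tanh(y+1)-\tanh(y-1)\ge be^{-2|y|}$, we get $\mathrm{Var}(m^\alpha)\ge be^{-4|y|}$. The variance of a product of independent variables is at least the product of their variances. Hence
$$
\mathrm{Var}(S_j)\ge b\,r_jp_j^2\exp\big(-4|X_t^j|-4|X_t'^j|\big). \tag{8}
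$$

Call $j\in J_\theta$ good if $|X^j_t|$ and $|X'^j_t|$ are at most $\frac a{16}\log\theta$. By (2) and Markov's inequality, at least half of $J_\theta$ is good, outside an event of probability $O(e^{-b\log^2\theta})$.

For $j\in J_\theta$ we have $|\theta S_j|\le1$. The inequality $\cos u\le1-u^2/4$ on $[-2,2]$, applied to the difference of two independent copies, gives
$$
|\mathbb Ee^{i\theta S_j}|\le\exp\big(-\theta^2\mathrm{Var}(S_j)/4\big).
$$
By (8), each good cluster contributes a factor at most $\exp(-b\theta^{-a/2})$. Therefore
$$
\Big|\int e^{i\theta c}\,\Pi(dc)\Big|\le\exp(-bZ\theta^{a/2})+O(e^{-b\log^2\theta}).
$$
This decays faster than every power of $\theta$, so the density is $C^\infty$.

*Positivity.* Fix $\mathcal T$ and $0<\eta<1/4$. Choose $n$ with $w_1+\dots+w_n>1-\eta$, and put $t_0=\min_{\alpha,\gamma\le n}q_{\alpha\gamma}>0$. With $\xi=W^1_{t_0}$, write
$$
W^\gamma_s=\tilde W^\gamma_s+\xi\min(s,t_0,q_{1\gamma})/t_0 .
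$$
The family $\tilde W$ is independent of $\xi$. As in Lemma 1(a), each $m^\gamma$, and hence $C$, is $\beta e^{\beta^2}$-Lipschitz in $\xi$.

Consider the event that $m'^\alpha>1-\eta$ and $|\tilde W^\alpha_{q_*}|\le A$ for all $\alpha\le n$. It is independent of $\xi$. For large $A$ it has positive probability, by the same decomposition at the second site. On this event, (2) shows that $C$ passes from below $-1+4\eta$ to above $1-4\eta$ as $\xi$ crosses a fixed bounded interval.

By the Lipschitz bound, every interval $I\subset[-1+4\eta,1-4\eta]$ has a preimage there of length at least $|I|/(\beta e^{\beta^2})$. Hence $\Pi(I)\ge b|I|$ for all such $I$, with $b$ depending on $\mathcal T$ and $\eta$. ∎

The symmetry seen in [4], where it is discussed with credit to Derrida, has a simple exact form at finite size.

**Proposition 1.** Let the couplings be i.i.d. with any symmetric law, including $\pm1$. For every bounded odd $f$,
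$$
\mathbb E\Big(\int f\,d\pi_N\Big)^2=\binom N2^{-1}\mathbb E\int f^2d\pi_N .
$$

*Proof.* Reversing all couplings at site $i$ preserves their law. It changes the sign of $f(\langle\sigma_i\sigma_j\rangle)$ for each $j\ne i$ and leaves the other terms unchanged. So terms belonging to different pairs are orthogonal. ∎

Odd statistics are thus of order $1/N$. In contrast, for Gaussian couplings the variance of $\int c^2d\pi_N$ tends to $\frac13\mathrm{Var}_\mu(q^2)>0$, by [10, Theorem 1.3]. This explains why a sample resembles its mirror image much more than it resembles another sample.

### 3.2 Nearly rigid pairs

Put
$$
\Theta(L)=-\log\Pi\big(\{c:1-|c|\le e^{-L}\}\big).
$$
By Theorem 1, $e^{-\Theta(L)}$ is the limit in law of the fraction of pairs with $|\langle\sigma_i\sigma_j\rangle|\ge1-e^{-L}$. With $\Gamma$ and $U$ as in (C1), define for $\kappa>0$
$$
\Lambda_\kappa=\max_{\lambda\ge0}\Big\{2\sum_j\lambda_j\Big(1-\frac1\kappa\log\frac{\Gamma_j}{\Gamma_1}\Big)-\kappa\sum_{i,j}\lambda_i\lambda_jU_{ij}\Big\}. \tag{9}
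$$
Only the finitely many indices with $\Gamma_j<e^\kappa\Gamma_1$ can contribute, and $1/\kappa\le\Lambda_\kappa<\infty$. No parameter of the spin glass enters (9).

**Theorem 2.**

(i) As $\kappa\to\infty$, $\Lambda_\kappa$ converges in law to a nonconstant random variable $\Lambda\in(0,\infty)$. For every $T<1$,
$$
\frac{\Theta(L)}{L^3}\Longrightarrow\frac{\rho_0}{4\beta^2}\,\Lambda\qquad(L\to\infty).
$$

(ii) The disorder average satisfies
$$
-\log\mathbb Ee^{-\Theta(L)}=\frac{L^2}{4\beta^2q_*}+O(L).
$$

In particular, almost surely $\Pi\ne\mathbb E\Pi$.

The proof balances a Gaussian shift against a concentration bound, as in the study of entropic repulsion [16]. Here the geometry is random, and the height required of a state depends on its weight.

*Proof.* **Step 1: a bound from trial measures.** For a probability measure $\nu$ on the states, put
$$
D(\nu)=\sum_\alpha\nu_\alpha\log\frac{\nu_\alpha}{w_\alpha},\qquad \mathcal E(\nu)=\sum_{\alpha,\gamma}\nu_\alpha\nu_\gamma q_{\alpha\gamma}.
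$$
Since $1-|\tanh y|\ge e^{-2|y|}$, Jensen's inequality gives
$$
1-|C|\ge\sum_\alpha w_\alpha e^{-2|X^\alpha_{q_*}|}\ge\exp\Big(-D(\nu)-2\sum_\alpha\nu_\alpha|X^\alpha_{q_*}|\Big).
$$
Let $G=\sum_\alpha\nu_\alpha|W^\alpha_{q_*}|$. By (2), the event $1-|C|\le e^{-L}$ forces $2\beta G\ge L-D(\nu)-2\beta^2$, and likewise at the second site.

Now $G$ is a supremum, over choices of signs, of centered Gaussians with variance at most $\mathcal E(\nu)$. Its mean is at most one. The Borell-TIS inequality [17, Theorem 2.1.1] gives $\mathbb P(G\ge1+u\mid\mathcal T)\le e^{-u^2/2\mathcal E(\nu)}$. The two sites are independent, so with $b_0=2\beta+2\beta^2$,
$$
\Theta(L)\ge\frac{(L-b_0-D(\nu))_+^2}{4\beta^2\,\mathcal E(\nu)}. \tag{10}
$$

**Step 2: the problem on clusters.** Fix $\kappa>0$ and $\delta\in(0,1)$. For large $L$ choose $t$ with $x(t)=\kappa/L$, and define
$$
I(h)=\max_{\lambda\ge0}\Big\{2\sum_j\lambda_j(h+\log p_j)-\sum_{i,j}\lambda_i\lambda_jk_{ij}\Big\}.
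$$
A maximizer has finite support. Its first order conditions give
$$
\sum_i\lambda_ik_{ij}\ge(h+\log p_j)_+\ \ \text{for all }j,\qquad I(h)=\sum_{i,j}\lambda_i\lambda_jk_{ij}=\sum_j\lambda_j(h+\log p_j). \tag{11}
$$

Realize (C1) with the same $\Gamma$ and $U$ for all $L$. Then
$$
\log p_j=\log p_1-\frac L\kappa\log\frac{\Gamma_j}{\Gamma_1},\qquad p_1\to1 .
$$
By Lemma 1(c), $k_{ij}=(1+o(1))\,\kappa U_{ij}/(\rho_0L)$ uniformly in $i,j$. For $h=uL$ with $u>0$ fixed, the maximization involves only the finite set $\{j:\Gamma_j<e^{u\kappa}\Gamma_1\}$. Rescaling $\lambda$ by $\rho_0u^2L^2$ gives
$$
L^{-3}I(uL)\Longrightarrow\rho_0u^3\Lambda_{u\kappa}. \tag{12}
$$

**Step 3: an upper bound on $\Theta$.** Take $h=(1+\delta)L$ and a maximizer $\lambda$. Given $\mathcal T$, reweight the Gaussian law of each site by $\exp\big(\frac1{2\beta}\sum_j\lambda_jW^j_t\big)$, and call the resulting law $\tilde{\mathbb P}$. By (11), its relative entropy for the two sites together is $I(h)/4\beta^2$. Also by (11), the mean of $2\beta W^\alpha_{q_*}$ becomes at least $(h+\log p_j)_+$ for $\alpha\in j$.

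Use $1-mm'\le(1-m)+(1-m')$, the bound $1-\tanh y\le2e^{-2y}$, and (2). For any $s\in(0,1)$ we obtain
$$
\tilde{\mathbb E}(1-C)\le4e^{4\beta^2}\sum_j\min(p_j,e^{-h})\le4e^{4\beta^2}e^{-sh}\sum_jp_j^{1-s}.
$$
The last sum tends to one in probability, by (C1). Choose $s$ with $s(1+\delta)>1$. Markov's inequality then shows that the event $B=\{1-C\le e^{-L}\}$ has $\tilde{\mathbb P}(B)\to1$ in probability.

The entropy inequality says that $-\tilde{\mathbb P}(B)\log\mathbb P(B\mid\mathcal T)$ is at most the relative entropy plus $\log2$. Hence
$$
4\beta^2\Theta(L)\le(1+o_{\mathbb P}(1))\big(I((1+\delta)L)+4\beta^2\log2\big). \tag{13}
$$

**Step 4: a lower bound on $\Theta$.** Take $h=(1-\delta)L$. We may assume $I(h)>0$. Normalize a maximizer to a probability measure $\nu$ on the $t$-clusters. By (11),
$$
I(h)=\frac{\big(h+\sum_j\nu_j\log p_j\big)^2}{\sum_{i,j}\nu_i\nu_jk_{ij}},\qquad h+\sum_j\nu_j\log p_j>0. \tag{14}
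$$
To use (10), we spread $\nu$ over the states while keeping both $\mathcal E$ and $D$ under control.

Put $\eta=\delta/27$ and $n=\lceil2\log_2L\rceil$. Define levels $t_0=t,t_1,\dots,t_n$ by
$$
a_r=x(t_r)=(1+\eta r^3)\kappa/L .
$$
At step $r$, divide the mass of each selected $t_{r-1}$-cluster equally between its two heaviest $t_r$-clusters. After step $n$, distribute the mass of each selected cluster among its states in proportion to $w$.

*Energy.* Two independent samples of $\nu$ from the same $t$-cluster separate at step $r$ with probability $2^{-r}$, and then their overlap is at most $t_r$. Since $a_n\to0$, Lemma 1(c) gives $t_r=(1+o(1))(1+\eta r^3)t$ uniformly in $r\le n$. Also $\sum_rr^32^{-r}=26$ and $2^{-n}=o(t)$. Their mean overlap is therefore at most $(1+\delta)t$ for large $L$, and
$$
\mathcal E(\nu)\le(1+\delta)\sum_{i,j}\nu_i\nu_jk_{ij}. \tag{15}
$$

*Entropy.* Dropping the negative term $\sum_A\nu(A)\log\nu(A)$, where $A$ runs over the selected $t_n$-clusters, gives
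$$
D(\nu)\le-\sum_j\nu_j\log p_j+\Delta .
$$
Here $\Delta\ge0$ is the $\nu$-average of the sum, over the $n$ steps, of minus the logarithm of the selected proportion.

For $V\sim\mathrm{Beta}(u,v)$ with $v\le1$ we have $\mathbb E\log(1/V)\le1/u$. Apply this to $V_1$, $1-V_1$ and $V_2$ in (C2). The two heaviest proportions have product at least $V_1(1-V_1)V_2$, so step $r$ contributes at most $2+1/(a_r-a_{r-1})$ to $\mathbb E\Delta$. Since $a_r-a_{r-1}\ge\eta\kappa r^2/L$,
$$
\mathbb E\Delta\le2n+\frac{54L}{\delta\kappa}.
$$

On the event $\Delta\le\delta L-b_0$, the bounds (10), (14) and (15) give $4\beta^2\Theta(L)\ge I(h)/(1+\delta)$. By Markov's inequality,
$$
\mathbb P\Big(4\beta^2\Theta(L)<\frac{I((1-\delta)L)}{1+\delta}\Big)\le\frac{54}{\delta^2\kappa}+o(1). \tag{16}
$$

**Step 5: proof of (i).** By (12) and (13), the variables $4\beta^2\Theta(L)/(\rho_0L^3)$ are tight. Let $Y$ be any subsequential limit in law. For every $y>0$, the bounds (12), (13) and (16) give
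$$
\mathbb P(Y>y)\le\mathbb P\big((1+\delta)^3\Lambda_{(1+\delta)\kappa}\ge y\big),
$$
$$
\mathbb P\Big(\frac{(1-\delta)^3}{1+\delta}\Lambda_{(1-\delta)\kappa}>y\Big)\le\mathbb P(Y\ge y)+\frac{54}{\delta^2\kappa}. \tag{17}
$$
These hold for all $\kappa$ and $\delta$. The first implies $\mathbb P(Y>y)\le\mathbb P(\Lambda_\kappa\ge y)$ for every $\kappa$. The second, on letting $\kappa\to\infty$ and then $\delta\to0$, implies $\limsup_\kappa\mathbb P(\Lambda_\kappa>y)\le\mathbb P(Y\ge y)$.

Hence $\Lambda_\kappa\Rightarrow Y$. The law of $Y$ therefore depends neither on the subsequence nor on $T$, and it is the law of $\Lambda$.

Since $\Lambda_\kappa\ge1/\kappa$, inequality (17) shows that $\Lambda>0$ almost surely. With probability $e^{-\kappa}$ we have $\Gamma_2\ge e^\kappa\Gamma_1$, and then $\Lambda_\kappa=1/\kappa$. Thus $\mathbb P(\Lambda\le2/\kappa)\ge e^{-\kappa}$ for every $\kappa$, and $\Lambda$ is not constant.

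**Step 6: proof of (ii).** Taking $\nu=w$ in (10) gives $\Theta(L)\ge(L-b_0)_+^2/(4\beta^2q_*)$ in every sample.

Conversely, the weight of a sampled state has law $\mathrm{Beta}(1-x_*,x_*)$. So $w_1\ge1-e^{-L}/4$ with probability at least $e^{-O(L)}$. Independently, by (2), both $X^1_{q_*}$ and $X'^1_{q_*}$ exceed $L/2+2$ with probability at least $\exp(-L^2/(4\beta^2q_*)-O(L))$. On these two events,
$$
1-C\le2(1-w_1)+(1-m^1)+(1-m'^1)\le e^{-L}.
$$

Finally, on the event $\Pi=\mathbb E\Pi$ we have $\Theta(L)/L^3\to0$ by (ii). By (i), this event has probability zero. ∎

Step 6 shows that the averaged tail is already produced by rare samples in which one state carries nearly all the weight. A typical sample has far fewer rigid pairs. Even the leading coefficient of its tail is not self-averaging.

### 3.3 Dependence on temperature

**Theorem 3.**

(i) For every polynomial $f$, as $T\to0$,
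$$
\mathbb E\int f(c)(1-c^2)\,\Pi(dc)=T|e(T)|\int_{-1}^1f(c)\,dc+O_f(T^{6/5}).
$$
Consequently $T^{-1}(1-c^2)\,\mathbb E\Pi(dc)$ converges weakly on $[-1,1]$ to $|e_0|\,dc$, and $\Pi\to\frac12(\delta_{-1}+\delta_1)$ in probability.

(ii) As $T\uparrow1$, the law of $c/(1-T)$ under $\Pi$ converges in probability to the law of a product of two independent standard Gaussians. That law has density $K_0(|u|)/\pi$, where $K_0$ is the modified Bessel function.

*Proof.* (i) In the notation of Lemma 2 put $\tau^\ell=s_1^\ell s_2^\ell$, and let $u=(1+C)/2$. Given the tree and the magnetizations, the $\tau^\ell$ are i.i.d. with mean $C$. Since $\Pi$ is even,
$$
d_n:=\mathbb P(\tau^1=\dots=\tau^n\ne\tau^{n+1})=2\,\mathbb E[u^n(1-u)]=\tfrac12\mathbb E[u^{n-1}(1-C^2)].
$$
By (6), given all the overlaps, $\tau^\ell\ne\tau^{\ell'}$ has probability $(1-Q_{\ell\ell'}^2)/2$. Hence $d_1=T|e(T)|$ by (4), and $d_1\le\chi(0)=T$. The powers of $u$ span the polynomials, so it suffices to prove
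$$
d_n=d_1/n+O_n(T^{6/5}). \tag{18}
$$

Take $t=1-T^{3/5}$, which lies in $[\frac12,q_*)$ for small $T$. Lemma 1(b) gives
$$
\chi(t)\le3T^{6/5},\qquad a=x(t)\le\frac{\chi(t)}{1-t}\le3T^{3/5}.
$$
Partition the $n+1$ replicas into $t$-clusters. By (C3), there are three or more clusters with probability $O_n(a^2)$. A given pair lies in the same cluster and has different values of $\tau$ with probability
$$
\int_{(t,1]}\frac{1-q^2}2\,d\mu\le\int_{(t,1]}(1-q)\,d\mu\le\chi(t).
$$

Outside these exceptional events, the event defining $d_n$ occurs exactly when the clusters are $\{1,\dots,n\}$ and $\{n+1\}$ and $\tau^1\ne\tau^{n+1}$. To compute the probability of this last event, reveal replicas $1$ and $n+1$ first and add the others by (C3). We obtain
$$
\prod_{j=1}^{n-1}\frac{j-a}{j+1}\int_{[0,t]}\frac{1-q^2}2\,d\mu=\frac{1+O_n(a)}n\,\big(d_1+O(\chi(t))\big).
$$
All error terms are $O_n(T^{6/5})$, which proves (18). Convergence of moments gives the weak convergence. The case $f=1$, with the symmetry of $\Pi$, gives the last claim.

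(ii) Write $m=\tanh X_{q_*}$. By (3),
$$
T^2=\mathbb E(1-m^2)^2=1-2q_*+\mathbb Em^4 .
$$
Since $\mathbb Em^4\le q_*$, we get $q_*\le1-T^2\to0$. By (2), $m/\sqrt{q_*}$ converges in law to a standard Gaussian, and $\mathbb Em^4=O(q_*^2)$. Hence $q_*\sim1-T$.

Lemma 1(b) gives $\int q\,d\mu=1-\chi(0)=1-T$. By (6),
$$
\mathbb E\sum_\alpha w_\alpha(C-m^\alpha m'^\alpha)^2=q_*^2-\int q^2d\mu\le q_*^2-(1-T)^2=o\big((1-T)^2\big).
$$
Given $\mathcal T$, every $m^\alpha m'^\alpha$ has the law of a product of two independent copies of $m$. The left side therefore bounds the mean squared Wasserstein distance from $\Pi$ to that law, and (ii) follows. ∎

On cooling, the distribution thus moves from a narrow central peak to two peaks near $\pm1$. Its mean second moment, $1-2T|e(T)|$, goes from $0$ to $1$ and crosses the uniform value $1/3$ on the way. This suggests that the nearly flat histograms of [4], at $T=0.4$, belong to the crossover between the two regimes.

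### 3.4 Correlations in one valley

In [4] a valley is explored by local dynamics started from equilibrium. We use a static counterpart. Draw $\sigma^0$ from the Gibbs measure, fix $t\in(0,q_*)$, and let
$$
V=\{\sigma:R(\sigma,\sigma^0)>t\}.
$$
Write $\langle\cdot\rangle_V$ for the Gibbs average conditioned on $V$, and $\pi_N^V$ for the histogram of the $\langle\sigma_i\sigma_j\rangle_V$. Let $\Pi_{\rm val}$ be the deterministic law of a product of two independent copies of $\tanh X_{q_*}$.

**Theorem 4.** As $N\to\infty$ and then $t\uparrow q_*$, $\pi_N^V$ converges in probability to $\Pi_{\rm val}$. Almost surely, for every continuous convex $f$ on $[-1,1]$,
$$
\int f\,d\Pi\le\int f\,d\Pi_{\rm val},
$$
with strict inequality when $f$ is strictly convex.

*Proof.* Consider the variables $\langle\mathbf 1_V\rangle$, $\langle\sigma_i\mathbf 1_V\rangle$ and $\langle\sigma_i\sigma_j\mathbf 1_V\rangle$ for finitely many sites. Their joint moments are replica averages of spins and of indicators $\mathbf 1\{R_{0\ell}>t\}$. Since $\mu(\{t\})=0$, Lemma 2 applies.

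Let $A$ be the $t$-cluster of the sampled state $\alpha_0$, and $w_A$ its weight. The limit of $\langle\mathbf 1_V\rangle$ is $w_A/2>0$. Dividing by it, we obtain the joint convergence
$$
\langle\sigma_i\rangle_V\Rightarrow\varepsilon_0\sum_{\alpha\in A}\frac{w_\alpha}{w_A}m_i^\alpha,\qquad
\langle\sigma_i\sigma_j\rangle_V\Rightarrow\sum_{\alpha\in A}\frac{w_\alpha}{w_A}m_i^\alpha m_j^\alpha . \tag{19}
$$
As $t\uparrow q_*$, the cluster $A$ decreases to $\{\alpha_0\}$. The right sides then tend to $\varepsilon_0m_i^{\alpha_0}$ and $m_i^{\alpha_0}m_j^{\alpha_0}$.

The limits for the pairs $(1,2)$ and $(3,4)$ are independent, each with law $\Pi_{\rm val}$. So every moment of $\pi_N^V$ has the required limiting mean and vanishing variance.

Given $\mathcal T$, the variable $C$ is a convex combination of variables with law $\Pi_{\rm val}$. By (6) these variables are not almost surely equal. Jensen's inequality gives both remaining claims. ∎

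This proves, in the sense of convex order, the bias toward $\pm1$ observed in [4]. Unlike the full distribution, the one valley distribution is self-averaging.

### 3.5 Connected correlations

The expected clustering property of a valley follows from the same limit. By symmetry among the sites and (19),
$$
\lim_{t\uparrow q_*}\lim_{N\to\infty}\mathbb E\,\binom N2^{-1}\sum_{i<j}\big(\langle\sigma_i\sigma_j\rangle_V-\langle\sigma_i\rangle_V\langle\sigma_j\rangle_V\big)^2=0,
$$
because $m_1^{\alpha_0}m_2^{\alpha_0}=(\varepsilon_0m_1^{\alpha_0})(\varepsilon_0m_2^{\alpha_0})$. The histogram of connected correlations in a valley therefore collapses to $\delta_0$. Over the full phase space the magnetizations vanish, so there the connected correlations have the broad limit law $\Pi$.

## 4. Conclusions

Large correlations occur with positive frequency in a typical SK sample at every $T<1$, and their limiting density is positive at every value in $(-1,1)$. The distribution is nevertheless not uniform. Its density is flat at the endpoints, with a tail $\exp(-AL^3)$ whose coefficient is a random functional of the tree of states near its root. Averaging over the disorder hides this law and replaces it by a Gaussian tail. Exact uniformity appears as $T\to0$, once pairs are weighted by their thermal variance, with an amplitude fixed by the ground state energy.

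Our limit theorems take $N\to\infty$ first and give no finite size rates. They rely on [9] and [10], and hence on Gaussian couplings. Two natural next steps are the extension to $\pm1$ couplings and a closed form for the law of $\Lambda$.
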